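# A short proof of slope overshoot in thin film epitaxy, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qiao and Tang proved that, in the epitaxy equation with slope selection, a slope initially below 1 can grow beyond a constant larger than 1 that does not depend on the viscosity. We give a short, self-contained proof in all dimensions. Dilating a trigonometric polynomial makes the equation almost linear, and two Fourier modes already make the linear flow overshoot. The proof also constructs the solution and gives the largest possible constant.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with $\nu>0$, consider

$$
h_t+\nu\Delta^2h=\operatorname{div}F(\nabla h),\qquad F(v)=(|v|^2-1)v. \tag{1}
$$

Throughout, $|\cdot|$ is the Euclidean norm.

### What was known

The stated goal of Li, Qiao and Tang [LQT] is to disprove the maximum principle $\|\nabla h(t)\|_\infty\le\max\{\|\nabla h_0\|_\infty,1\}$ for (1). Their main theorem does so uniformly in $\nu$.

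**Theorem A** ([LQT, Theorem 1.3]). *For each $d\ge1$ there is a constant $C_d>1$ with the following property. For all $\nu,\varepsilon>0$ there is a mean-zero $h_0\in C^\infty(\mathbb T^d)$ with $\|\nabla h_0\|_\infty<1$ such that the corresponding solution of (1) satisfies $\|\nabla h(t_0)\|_\infty>C_d-\varepsilon$ at some time $t_0>0$.*

This contains their weaker counterexamples, Theorem 1.2 and Corollary 1.3.

Their proof uses the biharmonic heat kernel, the radial Schwartz function

$$
f_d(y)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-|\xi|^4}e^{i\xi\cdot y}\,d\xi .
$$

They build a piecewise linear periodic profile from a rescaled and truncated primitive of $\operatorname{sgn}f_1$, estimate the tails, and mollify. They then control the nonlinearity by contradiction, using the $L^1$ norm of $f_1''$. The solution itself comes from a separate well-posedness theory.

That proof is written for $d=1$ and gives $C_1=\|f_1\|_{L^1}$. The case $d\ge2$ is left to "suitable modifications", and their Remark 1.3 announces the value $C_d=\|f_d\|_{L^1}$. I know of no other proof of Theorem A.

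### What is new

Define

$$
K_d=\sup_{p,\tau}\frac{\|\nabla e^{-\tau\Delta^2}p\|_\infty}{\|\nabla p\|_\infty},
$$

where $\tau>0$ and $p$ ranges over the nonconstant real trigonometric polynomials on $\mathbb T^d$.

**Theorem 1.** *For every $d\geq 1$ we have $1.08<K_d<\infty$. For all $\nu,a,\varepsilon>0$ there is a mean-zero trigonometric polynomial $h_0$ with $\|\nabla h_0\|_\infty<a$ for which (1) has a unique global smooth solution, and this solution satisfies*

$$
\|\nabla h(t_0)\|_\infty>aK_d-\varepsilon\quad\text{for some }t_0>0 .
$$

Theorem A is the case $a=1$. **Section 2 is the entire proof.** It needs no construction of a near-extremal profile, no truncation or mollification, no smoothing estimate for the kernel, and no prior existence theory. The nonlinearity is controlled by the identity $\int_0^\infty|k|^2e^{-s|k|^4}ds=|k|^{-2}$.

Section 3 is not needed for Theorem A. It shows that the short proof loses nothing in the constant.

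**Proposition 2.**

1. *$K_d\ge K_1=\|f_1\|_{L^1}$.*
2. *$K_d$ is the largest constant $C_d$ for which Theorem A holds.*
3. *If $d\ge2$, then $K_d<\|f_d\|_{L^1}$.*

So we recover exactly the constant proved in [LQT] for $d=1$. For $d\ge2$, the value announced in their Remark 1.3 is not valid for large $\nu$, and $K_d$ is its correct replacement.

**Credit.** The idea that the overshoot comes from the linear flow is from [LQT]. The function space below is a fixed-weight version of the space-time Wiener algebra of Duchon and Robert [DR], which Ambrose [A] applied to another epitaxy model. Flattening a cosine by its third harmonic is a classical device. Part 1 of Proposition 2 is a transference argument in the spirit of de Leeuw [dL]. No result from these papers is used.

## 2. Proof of Theorem 1

### Step 1. The linear flow overshoots

Take $p=\frac98\sin x_1-\frac1{24}\sin3x_1$. With $c=\cos x_1$,

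$$
\partial_1p=\frac{9\cos x_1-\cos3x_1}{8}=\frac{3c-c^3}{2},
$$

so $\|\nabla p\|_\infty=1$. At $\tau=\frac1{80}\log9$,

$$
\partial_1e^{-\tau\Delta^2}p\,(0)=\frac{9e^{-\tau}-e^{-81\tau}}8=\frac{10}{9}\,9^{-1/80}>1.08 .
$$

Hence $K_d>1.08$. Also $K_d\le\|f_d\|_{L^1}<\infty$, because

$$
e^{-\tau\Delta^2}q\,(x)=\int_{\mathbb R^d}f_d(y)\,q(x+\tau^{1/4}y)\,dy, \tag{2}
$$

as one checks on $q=e^{ik\cdot x}$.

### Step 2. A weak nonlinearity changes little

**Lemma.** *Let $p$ be a real trigonometric polynomial. For all sufficiently small $\mu>0$, the problem*

$$
u_t+\Delta^2u=\mu\operatorname{div}F(\nabla u),\qquad u(0)=p \tag{3}
$$

*has a global smooth solution with $\sup_{t\ge0}\|\nabla u(t)-\nabla e^{-t\Delta^2}p\|_\infty\le C\mu$, where $C$ depends only on $p$.*

*Proof.* Let $X$ be the Banach space of real functions, scalar or vector valued, of the form $v(t,x)=\sum_{k\in\mathbb Z^d}v_k(t)e^{ik\cdot x}$, with each $v_k$ continuous and

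$$
\|v\|:=\sum_k e^{|k|}\sup_{t\ge0}|v_k(t)|<\infty .
$$

This norm dominates the sup norm. It satisfies $\|v\cdot w\|\le\|v\|\|w\|$, since $e^{|k+l|}\le e^{|k|}e^{|l|}$. Hence on the ball $\|v\|\le R$, the map $F$ is bounded by $R^3+R$ and has Lipschitz constant at most $3R^2+1$.

For a vector field $G\in X$, the solution $w=TG$ of $w_t+\Delta^2w=\operatorname{div}G$, $w(0)=0$, has coefficients

$$
w_k(t)=\int_0^te^{-(t-s)|k|^4}\,ik\cdot G_k(s)\,ds .
$$

The zero mode vanishes, and $|k|\,|w_k(t)|\le|k|^{-2}\sup_s|G_k(s)|$ for $k\ne0$. Thus $TG\in X$ and $\|\nabla TG\|\le\|G\|$.

Put $U=e^{-t\Delta^2}p$ and $R=\|\nabla U\|+1$, which is finite because $p$ has finitely many modes. For small $\mu$, the map

$$
v\longmapsto\nabla U+\mu\nabla TF(v)
$$

is therefore a contraction of the closed unit ball about $\nabla U$ into itself. Let $v$ be its fixed point and set $u=U+\mu TF(v)$. Then $\nabla u=v$, so $u$ solves (3), and $\|\nabla u-\nabla U\|\le(R^3+R)\mu$. The weight $e^{|k|}$ makes all $x$-derivatives of $u$ continuous in $(t,x)$, and the equation then gives smoothness in $t$. ∎

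### Step 3. Dilation makes the nonlinearity weak

By the definition of $K_d$, there are $\tau>0$ and a mean-zero trigonometric polynomial $p$ with

$$
\|\nabla p\|_\infty<a,\qquad\|\nabla e^{-\tau\Delta^2}p\|_\infty>aK_d-\varepsilon .
$$

For a large integer $N$, take $u$ from the lemma with $\mu=1/(\nu N^2)$. Then

$$
h(t,x)=N^{-1}u(\nu N^4t,\,Nx)
$$

is a global smooth solution of (1) on $\mathbb T^d$. Its initial value $h_0=N^{-1}p(Nx)$ has mean zero and satisfies $\|\nabla h_0\|_\infty<a$. At $t_0=\tau/(\nu N^4)$,

$$
\|\nabla h(t_0)\|_\infty=\|\nabla u(\tau)\|_\infty\ge\|\nabla e^{-\tau\Delta^2}p\|_\infty-\frac{C}{\nu N^2}>aK_d-\varepsilon
$$

once $N$ is large enough.

Finally, smooth solutions of (1) are unique. Indeed, $v\mapsto|v|^2v$ is monotone, so the difference $w$ of two solutions satisfies

$$
\tfrac12\tfrac d{dt}\|w\|_2^2\le\|\nabla w\|_2^2-\nu\|\Delta w\|_2^2\le\tfrac1{4\nu}\|w\|_2^2,
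$$

and Gronwall's inequality applies. This proves Theorem 1, and with it Theorem A. ∎

## 3. The constant: proof of Proposition 2

Trigonometric polynomials are dense in $C^1(\mathbb T^d)$. By (2), the definition of $K_d$ therefore gives

$$
\|\nabla e^{-\tau\Delta^2}\varphi\|_\infty\le K_d\|\nabla\varphi\|_\infty\qquad\text{for all }\varphi\in C^1(\mathbb T^d). \tag{4}
$$

**Part 1.** Functions of $x_1$ alone show that $K_d\ge K_1$, and Step 1 gave $K_1\le\|f_1\|_{L^1}$. For the reverse inequality, take $g\in C_c(\mathbb R)$ with $|g|\le1$ and put

$$
q_\lambda(x)=\sum_{j\in\mathbb Z}(-1)^jg\Big(\frac{x-j\pi}{\lambda}\Big).
$$

For small $\lambda>0$ the summands have disjoint supports, so $|q_\lambda|\le1$. Since $q_\lambda(x+\pi)=-q_\lambda(x)$, this function is $2\pi$-periodic with mean zero. It is thus the derivative of a function in $C^1(\mathbb T)$. By (2) and (4) with $\tau=\lambda^4$, and dominated convergence,

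$$
K_1\ge\int f_1(y)\,q_\lambda(\lambda y)\,dy\longrightarrow\int f_1g\qquad(\lambda\to0).
$$

Taking the supremum over $g$ gives $K_1\ge\|f_1\|_{L^1}$.

**Part 2.** Every smooth periodic vector field $G$ satisfies

$$
\|\nabla\operatorname{div}e^{-\tau\Delta^2}G\|_\infty\le b(\tau)\|G\|_\infty,\qquad
b(\tau)=\min\Big\{c_d\,\tau^{-1/2},\ \sum_k|k|^2e^{-\tau|k|^4}\Big\},
$$

with $c_d$ depending only on $d$. The first bound follows by integrating by parts twice in (2). The second follows from the Fourier series and decays exponentially as $\tau\to\infty$. Hence $B=\int_0^\infty b(\tau)\,d\tau$ is finite.

Put $M=K_d+1$ and $A=B(M^3+M)$, and let $\nu>A$. Let $h$ be any smooth solution of (1) with $\|\nabla h_0\|_\infty\le1$. If $|\nabla h|\le M$ up to time $t$, then Duhamel's formula and (4) give

$$
\|\nabla h(t)\|_\infty\le K_d+(M^3+M)\int_0^tb(\nu s)\,ds\le K_d+\frac A\nu<M. \tag{5}
$$

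By continuity, $\|\nabla h(t)\|_\infty$ never reaches $M$, so (5) holds throughout the lifespan of $h$. Letting $\nu\to\infty$ shows that any constant in Theorem A is at most $K_d$. Theorem 1 shows that $K_d$ itself works.

**Part 3.** Let $d\ge2$, write $f=f_d$, and suppose that $K_d=\|f\|_{L^1}$. Choose trigonometric polynomials $p_n$ with $\|\nabla p_n\|_\infty=1$, numbers $\lambda_n>0$, points $x_n$ and orthogonal matrices $Q_n$ such that

$$
Q_ne_1\cdot\nabla e^{-\lambda_n^4\Delta^2}p_n(x_n)\longrightarrow\|f\|_{L^1}.
$$

The functions

$$
\varphi_n(y)=\lambda_n^{-1}\big(p_n(x_n+\lambda_nQ_ny)-p_n(x_n)\big)
$$

are 1-Lipschitz on $\mathbb R^d$ and satisfy $|\varphi_n(y)|\le|y|$. Since $f$ is radial, (2) gives

$$
-\int\varphi_n\,\partial_1f=\int f\,\partial_1\varphi_n\longrightarrow\|f\|_{L^1}.
$$

By Arzelà–Ascoli and dominated convergence, there is a 1-Lipschitz function $\varphi$ with $\int f\,\partial_1\varphi=\int|f|$.

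The function $f$ is real analytic, so it is nonzero almost everywhere. Hence $\partial_1\varphi=\operatorname{sgn}f$ almost everywhere, and $|\nabla\varphi|\le1$ forces $\partial_2\varphi=0$. In the sense of distributions,

$$
\partial_2\operatorname{sgn}f=\partial_1\partial_2\varphi=0 .
$$

By radial symmetry, every partial derivative of $\operatorname{sgn}f$ vanishes, so $f$ has one sign. Then $K_d=\|f\|_{L^1}=|\int f|=1$, contradicting Step 1. ∎

## 4. Remarks

**If existence is granted.** The argument in [LQT, Section 7] starts from an existing solution in dimension one. From that starting point, even the contraction in Step 2 can be dropped. Let $u$ solve (3), and suppose $v=u_x$ satisfies $|v|\le M$ up to time $\tau$. Its Fourier coefficients obey $v_k'+k^4v_k=-\mu k^2(v^3-v)_k$, so

$$
\|v(\tau)-e^{-\tau\partial_x^4}p'\|_\infty\le\mu\,(M^3+M)\sum_{k\ne0}k^{-2}.
$$

Take $M=aK_1$. Either the slope has already exceeded $M$, or this inequality replaces the lemma in Step 3.

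**Conjecture 2 of [LQT].** This conjecture, left open there, asserts that $\|\nabla h(t)\|_\infty\le\max\{\|\nabla h_0\|_\infty,\alpha_d\}$ for some constant $\alpha_d>0$. Theorem 1 with $a=\alpha_d$ and $\varepsilon<(K_d-1)a$ disproves it for every $d$ and $\nu$. The authors also suggest a weaker formulation, asking for a bound by some $\nu$-independent function of $\|\nabla h_0\|_\infty$. We do not settle that question.

**Fractional dissipation.** Remark 1.4 of [LQT] anticipates an analogue of Theorem A with $|\nabla|^\gamma$, $\gamma>2$, in place of $\Delta^2$. Section 2 proves such an analogue. In Step 2, the factor $|k|^{-2}$ becomes $|k|^{2-\gamma}\le1$. In Step 3, take $h=N^{-1}u(\nu N^\gamma t,Nx)$ and $\mu=N^{2-\gamma}/\nu$. The polynomial of Step 1 then gives the constant

$$
\max_{\tau\ge0}\frac{9e^{-\tau}-e^{-3^\gamma\tau}}8 .
$$

This exceeds 1, because at $\tau=0$ the function has value 1 and derivative $(3^\gamma-9)/8>0$.
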